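\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,geometry,enumitem}
\usepackage{hyperref}

\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DZ}{\mathrm{DZ}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\hA}{\hat{\mathscr{A}}}
\newcommand{\hF}{\hat{\mathscr{F}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\og}{\overline{g}}
\newcommand{\of}{\overline{f}}
\newcommand{\hd}{\mathsf{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of Reductions of the DR/DZ Hierarchies}
\author{Claude}
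\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Zhang and Zhong proved that the reduction of the Double Ramification/Dubrovin-Zhang hierarchy of a semisimple CohFT by a finite group inherits a bihamiltonian structure and a tau structure. We prove this with no group, for every invariant submanifold of the jet space whose dispersionless limit is nondegenerate and tangent to the unit vector field. At a semisimple point we classify all such reductions: they correspond to the subalgebras that contain the handle element and are preserved by the $R$-matrix. Their central invariants are positive integer multiples of $\frac1{24}$, and every choice of such multiples occurs over every semisimple Frobenius manifold. For the ADE hierarchies the only reductions are the foldings, but in general there are reductions that come from no symmetry.
\end{abstract}

\tableofcontents

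\section{Introduction}
The Witten-Kontsevich theorem \cite{Kon,Wit} says that the intersection numbers of $\psi$-classes on the moduli spaces of stable curves are governed by the KdV hierarchy. Two constructions extend this statement to a \textit{cohomological field theory} (CohFT) in the sense of \cite{KM}. One is the Dubrovin-Zhang (DZ) hierarchy \cite{DZ}, which has the partition function of the CohFT as a tau function. The other is Buryak's double ramification (DR) hierarchy \cite{Bur}. They are related by a Miura-type transformation compatible with their tau structures \cite{BLS,BSS,BDGR,BS}, and they are bihamiltonian when the CohFT is homogeneous and semisimple \cite{BR2,LWZ}.

Some classical hierarchies appear in this theory only as reductions. The Drinfeld-Sokolov hierarchies of BCFG types have unequal central invariants \cite{DLZ2}, so they are not DZ hierarchies. Liu, Ruan and Zhang \cite{LRZ} showed that they govern the sectors of the ADE theories fixed by a finite group. Recently Liu, Zhang and Zhong \cite[Theorem 1.1]{LZZ} treated an arbitrary homogeneous semisimple CohFT with a finite symmetry group. They proved that the DR and DZ hierarchies restrict to the fixed locus, that the restrictions inherit the bihamiltonian structure and the tau structures, and that they remain Miura equivalent. They also computed the central invariants of two reductions of the theory of $\mathbb{P}^1_{2,2,2,2}$. Another way to pass bihamiltonian structures from semisimple CohFTs to partial CohFTs was found in \cite{CMS}.

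In genus zero there are more reductions than fixed loci. Zuber \cite{Zub} found the Frobenius manifolds of types $H_3$, $H_4$ and $I_2(k)$ inside those of types $D_6$, $E_8$ and $A_{k-1}$. Strachan \cite{Str1,Str2} developed a theory of Frobenius submanifolds and asked to what extent they carry a field theory. It is therefore natural to ask which reductions exist in all genera, which structures they inherit, and which hierarchies they produce. We answer these questions in the present paper.

Let $\Lambda$ be a CohFT with phase space $H$, metric $\eta$ and flat identity $\phi_1$. By a \textit{reduction} we mean a system of differential constraints which is preserved by the single flow $\frac{\partial}{\partial t^{1,1}}$, and whose dispersionless limit is a formal submanifold of $H$ tangent to the unit vector field (Definition~\ref{def:reduction}). The constraints may be nonlinear and may contain derivatives of all orders. The notion is the same for the DR and the DZ hierarchy. Our first result combines Theorems~\ref{thm:linear},~\ref{thm:tau} and~\ref{thm:biham}.

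\begin{thm}\label{thm:A}
Consider a reduction for an arbitrary CohFT $\Lambda$, and let $H'\subset H$ be the tangent space of its dispersionless limit at the origin.
\begin{enumerate}[label=$\arabic*.$]
\item After a shift of the times, the reduction is given by the linear constraint $u\in H'$ in the DR coordinates. No shift is needed if the reduction is even in $\varepsilon$.
\item If $\eta$ is nondegenerate on $H'$, then all flows labelled by $H'$ restrict. The reduced DR and DZ hierarchies inherit the first Hamiltonian structure and the tau structures, and they are related by a Miura-type transformation preserving these structures. The restriction of the partition function of $\Lambda$ is a tau function.
\item If in addition $\Lambda$ is homogeneous and semisimple, then the reduced hierarchies inherit the bihamiltonian structure and the bihamiltonian recursion.
\end{enumerate}
\end{thm}

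The main theorem of \cite{LZZ} is the case where $H'$ is the fixed subspace of a finite symmetry group. In Theorem~\ref{thm:A} there is no group, and $H'$ need not be compatible with the gradation or with the Euler vector field.

We call the subspaces $H'$ that occur here \textit{reducing}. At a semisimple point they can all be found. Let $\hd=\eta^{\alpha\beta}\phi_\alpha*\phi_\beta$ be the handle element of the Frobenius algebra $H$.

\begin{thm}\label{thm:B}
Let $\Lambda$ be semisimple at the origin. A subspace $H'\ni\phi_1$ is reducing if and only if it is a subalgebra, contains $\hd$, and is preserved by the $R$-matrix of $\Lambda$. The metric is then nondegenerate on $H'$. If $\Lambda$ is homogeneous and its Euler vector field is tangent to $H'$, the condition on the $R$-matrix follows from the other two.
\end{thm}

Thus, when the Euler vector field is tangent to $H'$, the existence of a reduction in all genera is decided by linear algebra at one point. We can also say exactly which hierarchies are obtained. Let $e_1,\dots,e_n$ be the primitive idempotents of $H'$ and put $m_a=\dim(e_a*H)$.

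\begin{thm}\label{thm:C}
\begin{enumerate}[label=$\arabic*.$]
\item Let $\Lambda$ be homogeneous and semisimple at the origin. The central invariants of the reduction to $H'$ are $\frac{m_1}{24},\dots,\frac{m_n}{24}$. For a finite group reduction, the $m_a$ are the sizes of the orbits of the group on the primitive idempotents of $H$.
\item Conversely, every semisimple germ of a Frobenius manifold with diagonalizable grading operator, together with any positive integers $m_1,\dots,m_n$, arises from the reduction of such a CohFT by a cyclic group.
\end{enumerate}
\end{thm}

As applications, we prove that the only reductions of the ADE hierarchies are the foldings, so that Zuber's noncrystallographic submanifolds have no dispersive extension. We recover the central invariants in \cite[Theorem 1.2]{LZZ} by counting orbits. Finally, we construct a reduction of a CohFT that has no symmetry. In this example the restriction of $\Lambda$ to $H'$ is not a partial CohFT and the constraint is not $w\in H'$ in the DZ coordinates, so the arguments of \cite{LZZ} do not apply to it. We do not treat constraints that fail to be tangent to the unit vector field, and we have no analogue of Theorem~\ref{thm:B} for subspaces without semisimple points.

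The linearization rests on the fact that the flux of the $t^{1,1}$-flow of the DR hierarchy does not contain $u^1_x$. This follows from a divisibility property proved in \cite{BDGR}, and the special role of $u^1_x$ is also used in \cite{BR2}. We restrict Schouten brackets by a lemma of \cite{LZZ}. We then deduce the Jacobi identity from the recursion, using a variant of the observation in \cite{HS} that the recursion determines the second bracket. The classification uses the Givental-Teleman formula \cite{Giv,Tel}, of which the DR hierarchy sees only the trees. Such sums over trees are studied in \cite{ABLR,BRR}, and their DR hierarchies in rank one in \cite{BR3}. The central invariants are computed by the method of \cite{BRS}.

The paper is arranged in the following way. Section~\ref{sec:diffpoly} contains the lemmas on differential polynomials. Section~\ref{sec:CohFT} collects the results on CohFTs and their hierarchies that we use. The three theorems are proved in Section~\ref{sec:red}, and the examples are given in Section~\ref{sec:example}.

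\section{Preliminaries to differential polynomials with constraints}\label{sec:diffpoly}
Let $H$ be a complex vector space with basis $\phi_1,\dots,\phi_N$. Repeated Greek indices are summed over.

\subsection{Differential polynomials and bihamiltonian structures}
Let $\hA=\bC[[u^{\alpha,s},\theta_\alpha^s\mid s\geq0]]$, where the $\theta_\alpha^s$ are odd, and let $\sA$ be the subring of series that do not contain them. We write $u^\alpha=u^{\alpha,0}$, $u=u^\alpha\phi_\alpha$, $u_x=u^{\alpha,1}\phi_\alpha$ and so on. The derivation $\partial$ raises the index $s$ by one.

The variables $u^{\alpha,s},\theta_\alpha^s$ have \textit{standard degree} $s$ and \textit{weight} $s+1$. The parameter $\varepsilon$ only records the standard degree, and we omit it unless we substitute a solution. The ring $\hA$ is the product of its weight spaces, which are finite dimensional, and all topological notions refer to the weight. We denote by $W$ the operator of multiplication by the weight, and by $O(k)$ any series whose terms have weight at least $k$.

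Let $\hF=\hA/\partial\hA$ be the space of local functionals, and let $\hF^p$ be its part of degree $p$ in the odd variables. The Schouten-Nijenhuis bracket is
\[
[P,Q]=\int\frac{\delta P}{\delta\theta_\alpha}\frac{\delta Q}{\delta u^\alpha}+(-1)^p\frac{\delta P}{\delta u^\alpha}\frac{\delta Q}{\delta\theta_\alpha},\qquad P\in\hF^p .
\]
For $P,Q\in\hF^2$ and $\of\in\hF^0$, its graded Jacobi identity \cite{LZ} reads
\begin{equation}\label{eq:jacobi}
[[P,Q],\of]+[P,[Q,\of]]+[Q,[P,\of]]=0 .
\end{equation}
A bihamiltonian structure is a pair $P_1,P_2\in\hF^2$ with $[P_i,P_j]=0$ for all $i,j$. When $H$ has a metric $\eta$, we put $\nabla\of=\eta^{\alpha\beta}\frac{\delta\of}{\delta u^\alpha}\phi_\beta$.

A Miura-type transformation is a change of variables $u^\alpha\mapsto v^\alpha\in\sA$ such that the $v^\alpha$ have no constant terms and their parts of weight one are linearly independent. The elements $v^{\alpha,s}=\partial^sv^\alpha$ are then free topological generators of $\sA$. The transformation is of the 2nd kind if $v^\alpha-u^\alpha$ has no terms of standard degree zero.

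\subsection{Differential constraints}
\begin{defn}
A closed ideal $\sI\subset\sA$ is called a constraint of rank $n$ if it is topologically generated by $v^{\alpha,s}$, $\alpha>n$, $s\geq0$, for some Miura-type transformation $u\mapsto v$. Its dispersionless limit is the formal submanifold $M'\subset H$ cut out by the parts of standard degree zero of the elements of $\sI$.
\end{defn}

Put $H'=T_0M'$ and choose a complement $H''$. We use bases $\{\phi_{\alpha'}\}$ of $H'$ and $\{\phi_{\alpha''}\}$ of $H''$, and write $v=v'+v''$ for the decomposition of a vector. The spaces $\sA',\hA',\hF'$ are built from the variables with primed indices.

\begin{lem}\label{lem:graph}
There is a unique $\varphi\in H''\otimes\sA'$ with $\varphi=O(2)$ such that $\sI$ is the kernel of the substitution $\iota_\varphi^*\colon\sA\to\sA'$, $\partial^su\mapsto\partial^s(u'+\varphi)$.
\end{lem}
\begin{proof}
The parts of weight one of the $v^\alpha$, $\alpha>n$, span the same space as the $u^{\alpha''}$. So these $v^\alpha$ together with the $u^{\alpha'}$ form a Miura-type transformation. Hence $\sA'\to\sA/\sI$ is an isomorphism commuting with $\partial$, and $\varphi$ is the preimage of the class of $u''$.
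\end{proof}

For $\varphi=0$ we denote the constraint by $\sI_{H'}$ and the substitution by $\iota^*$. We extend $\iota^*$ to $\hA$ and $\hF$ by setting $\theta^s_{\alpha''}=0$. The \textit{normal degree} of a monomial is the number of its factors with double primed indices. It is preserved by $\partial$ and $W$. We call an element of $\hA$ or $\hF$ \textit{adapted} if its component of normal degree one vanishes.

\begin{lem}[\cite{LZZ}, Lemma 2.5]\label{lem:schouten}
If one of $P,Q\in\hF$ is adapted, then $\iota^*[P,Q]=[\iota^*P,\iota^*Q]$.
\end{lem}
\begin{proof}
The map $\iota^*$ commutes with the variational derivatives with primed indices. It kills the variational derivatives of an adapted functional with double primed indices.
\end{proof}

\subsection{Two lemmas on the Hopf hierarchy of an algebra}
In this subsection $H'$ is a commutative associative algebra with product $*$ and unit $\phi_1$, and $u=u^{\alpha'}\phi_{\alpha'}$. We put $y=u^{1,1}$. Let $D_0$ be the derivation of $\sA'$ which commutes with $\partial$ and satisfies $D_0u=u*u_x$.

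\begin{lem}\label{lem:key}
Let $V$ be a unital $H'$-module, and let $\varphi\in V\otimes\sA'$ be nonzero and homogeneous of weight $k\geq2$. Suppose that
\[
\mathcal{E}\varphi:=D_0\varphi-\partial(u*\varphi)
\]
does not depend on $y$. Then $\varphi$ contains the monomial $(u^1)^{k-2}y$ or a monomial $(u^1)^{k-1}u^{\alpha'}$.
\end{lem}
\begin{proof}
Let $S=\frac{\partial}{\partial u^1}$. Its commutators with $D_0$ and with $\partial\circ(u*)$ are both equal to $\partial$, so $S$ commutes with $\mathcal{E}$. Let $p$ be the degree of $\varphi$ in $u^1$ and put $\chi=S^p\varphi$. Then $\chi\neq0$, $S\chi=0$, and $\mathcal{E}\chi$ does not depend on $y$. Let $y^j\chi_j$ be the leading term of $\chi$ as a polynomial in $y$, and let $l=k-p-2j$ be the weight of $\chi_j$.

We expand $D_0\partial^su=\frac12\partial^{s+1}(u*u)$ by the Leibniz rule. Up to terms that do not contain $y$, we get
\[
D_0y=y^2,\qquad D_0u^{\alpha',s}=(s+1)\,y\,u^{\alpha',s}\quad\text{for }(\alpha',s)\neq(1,1).
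\]
So the coefficient of $y^{j+1}$ in $D_0\chi$ is $(j+l)\chi_j$. Since $S\chi=0$, the degree of $\partial\chi$ in $y$ is at most $j$. So the coefficient of $y^{j+1}$ in $\partial(u*\chi)=u_x*\chi+u*\partial\chi$ is $\chi_j$. It follows that $j+l=1$. If $(j,l)=(1,0)$, then $p=k-2$ and $\chi$ is a multiple of $y$. If $(j,l)=(0,1)$, then $p=k-1$ and $\chi$ is linear in the $u^{\alpha'}$.
\end{proof}

\begin{lem}\label{lem:complete}
Let $(H',\eta)$ be a Frobenius algebra. Suppose that for $v\in H'$ and $p\geq-1$ we have functionals $\of_{v,p}\in\hF'^{\,0}$ with
\[
\nabla\of_{v,p}=\frac{v*u^{*(p+1)}}{(p+1)!}+O(p+2).
\]
If $T\in\hF'^{\,3}$ satisfies $[T,\of_{v,p}]=0$ for all $v,p$, then $T=0$.
\end{lem}
\begin{proof}
The odd derivation
\[
Y_{v,p}=\sum_{s\geq0}\partial^s\Bigl(\frac{\delta\of_{v,p}}{\delta u^{\alpha'}}\Bigr)\frac{\partial}{\partial\theta_{\alpha'}^s}
\]
commutes with $\partial$ and anticommutes with all $\frac{\partial}{\partial\theta^t_{\beta'}}$, and $[T,\of_{v,p}]=Y_{v,p}T$. Hence each $B=\frac{\delta T}{\delta\theta_{\beta'}}$ is killed by all $Y_{v,p}$.

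Suppose that $B\neq0$. Let $B_0$ be its part of lowest weight and put $b_s=\frac{\partial B_0}{\partial\theta^s_{\alpha'}}\phi_{\alpha'}$. Since $B_0$ is a polynomial of degree two in the odd variables, there is a largest $m$ with $b_m\neq0$. Take the part of lowest weight of $Y_{v,p}B=0$, multiply it by $z^{p+1}$ and sum over $p$. As $v$ is arbitrary, we obtain $\sum_sb_s*\partial^se^{zu}=0$, where the exponential is taken in $H'$. Now $e^{-zu}*\partial^se^{zu}$ is a polynomial in $z$ with leading term $z^su_x^{*s}$. Therefore $b_m*u_x^{*m}=0$. The leading coefficient in $y$ of this identity shows that $b_m=0$, a contradiction. Thus $T=\frac13\int\theta_{\beta'}\frac{\delta T}{\delta\theta_{\beta'}}=0$.
\end{proof}

\section{CohFT and integrable hierarchies}\label{sec:CohFT}
\subsection{Cohomological field theories and their $R$-matrices}
By a CohFT we mean a collection of $\mathfrak{S}_n$-equivariant linear maps $\Lambda_{g,n}\colon H^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n},\bC)$ which satisfies the two gluing axioms with respect to a metric $\eta$ and has $\phi_1$ as a flat identity \cite{KM,PPZ}. We denote by $\mathcal{F}=\sum_g\varepsilon^{2g}\mathcal{F}_g$ the generating series of its ancestor correlators in the variables $t^{\alpha,p}$, and by $F$ the potential of its formal Frobenius manifold. The product at a point $u$ is denoted by $\circ$ and the product at the origin by $*$. The handle element
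\[
\hd(u)=\eta^{\alpha\beta}\phi_\alpha\circ\phi_\beta,\qquad\hd=\hd(0),
\]
satisfies $\eta(\hd(u),v)=\tr(v\,\circ)$. The part of degree zero of $\Lambda$ is
\begin{equation}\label{eq:tft}
\omega_{g,n}(v_1,\dots,v_n)=\eta(\hd^{*g},v_1*\dots*v_n).
\end{equation}

We call $\Lambda$ \textit{homogeneous} if $H$ is graded with $|\phi_1|=0$ and there are $d\in\bC$, $r\in H$ such that
\[
\pi_*\Lambda_{g,n+1}(v_1,\dots,v_n,r)=\Bigl(d(g-1)+\sum_i|v_i|-\deg\Bigr)\Lambda_{g,n}(v_1,\dots,v_n)
\]
for homogeneous $v_i$. Here $\pi$ forgets the last point and $\deg$ is the complex degree. The grading operator $\mu v=(|v|-\frac d2)v$ is then antisymmetric, and the Euler vector field is $E=(1-\frac d2-\mu)u+r$. It is tangent to a subspace if and only if this subspace is graded and contains $r$. A \textit{symmetry} of $\Lambda$ is a linear automorphism of $H$ preserving $\phi_1$, $r$, the gradation and all $\Lambda_{g,n}$.

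We say that $\Lambda$ is \textit{semisimple at the origin} if $(H,*)$ is semisimple. We say that it is \textit{semisimple} if this holds, or if its shifts $\Lambda^s$ converge for small $s\in H$ and are semisimple at the origin for generic $s$. The second alternative is the definition used in \cite{LZZ}.

A series $R=\Id+R_1z+\dots\in\mathrm{End}(H)[[z]]$ is symplectic if $R^*(-z)R(z)=\Id$. For such a series, the CohFT $R.\omega$ is a sum over stable graphs weighted by $|\mathrm{Aut}|^{-1}$ \cite[Section 2]{PPZ}. A leg carries $R^{-1}(\psi_i)v_i$, an edge carries
\[
\frac{\eta^{-1}-\bigl(R^{-1}(\psi_+)\otimes R^{-1}(\psi_-)\bigr)\eta^{-1}}{\psi_++\psi_-},
\]
and a vertex carries $\sum_m\frac1{m!}\pi_{m*}\,\omega(\dots,T(\psi),\dots,T(\psi))$. Here $T(z)=z(\phi_1-R^{-1}(z)\phi_1)$ is inserted at $m$ additional points, which $\pi_m$ forgets.

\begin{thm}[\cite{Giv,Tel}, see also \cite{PPZ}]\label{thm:GT}
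Every CohFT which is semisimple at the origin equals $R.\omega$ for a unique symplectic $R$. Let $\mu$ be antisymmetric and diagonalizable with $\mu\phi_1=-\frac d2\phi_1$, and let $r\in H$. Then $R.\omega$ is homogeneous with these data if and only if
\begin{equation}\label{eq:Rrec}
[R_{k+1},r*]=(k+\mu)R_k,\qquad k\geq0 .
\end{equation}
Every semisimple germ of a Frobenius manifold with diagonalizable $\mu$ is the genus-zero part of a unique homogeneous CohFT.
\end{thm}

The criterion \eqref{eq:Rrec} is in \cite[Section 8]{Tel}. We will use it when $r*$ has repeated eigenvalues, so we recall why it still determines $R$.

\begin{lem}\label{lem:unique}
If $U=r*$ is diagonalizable, then for any operator $\mu$ the system \eqref{eq:Rrec} has at most one solution with $R_0=\Id$.
\end{lem}
\begin{proof}
Let $Y_k$, $k\geq1$, be the first nonzero coefficient of the difference of two solutions. Then $[Y_k,U]=0$. Since $\mu=[R_1,U]$, we also have $kY_k=[Y_{k+1}-R_1Y_k,U]$. But the kernel and the image of $\mathrm{ad}\,U$ intersect trivially.
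\end{proof}

\begin{lem}\label{lem:subalgebra}
Let $H'\subset H$ be a subalgebra containing $\phi_1$ and $\hd$. Then $H'$ is semisimple if and only if $H$ is. In this case, let $e_1,\dots,e_n$ be the primitive idempotents of $H'$, and put $\eta_a=\eta(e_a,e_a)$ and $m_a=\dim(e_a*H)$. Then $\eta_a\neq0$ and
\begin{equation}\label{eq:handle}
\hd=\sum_a\frac{m_a}{\eta_a}e_a .
\end{equation}
In particular $H=H'\oplus H'^{\perp}$, and $H'*H'^{\perp}\subset H'^{\perp}$.
\end{lem}
\begin{proof}
If $H$ has no nilpotents, neither has $H'$. Suppose that $H'$ is semisimple and write $\hd=\sum h_ae_a$. Then $h_a\eta_a=\tr(e_a*)=m_a\neq0$, which gives \eqref{eq:handle}. So $\hd$ is invertible, the trace form $\eta(\hd*v,w)$ of $H$ is nondegenerate, and $H$ is semisimple. The last inclusion follows from the invariance of $\eta$.
\end{proof}

\subsection{The DR/DZ hierarchies}
For $v\in H$ put $g_{v,-1}=\eta(v,u)$, and for $p\geq0$ put
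\[
g_{v,p}=\sum_{\substack{g\geq0,\,n\geq1\\2g-1+n>0}}\frac1{n!}\sum_{s_1+\dots+s_n=2g}u^{\alpha_1,s_1}\cdots u^{\alpha_n,s_n}\,\Coef_{a_1^{s_1}\cdots a_n^{s_n}}\int_{\DR_g(a_0,\dots,a_n)}\lambda_g\psi_0^p\,\Lambda_{g,n+1}(v,\phi_{\alpha_1},\dots,\phi_{\alpha_n}),
\]
where $a_0=-a_1-\dots-a_n$. The integral is a homogeneous polynomial of degree $2g$ in $a_1,\dots,a_n$. Let $\og_{v,p}=\int g_{v,p}$. The flows of the DR hierarchy are the derivations $D_{v,p}$ of $\sA$ which commute with $\partial$ and satisfy $D_{v,p}u=\partial\nabla\og_{v,p}$. They commute with each other \cite{Bur} and are Hamiltonian with respect to $P_1=\frac12\int\eta^{\alpha\beta}\theta_\alpha\theta^1_\beta$. We write $\alpha$ for $\phi_\alpha$ in subscripts, so that $D_{\alpha,p}=\frac{\partial}{\partial t^{\alpha,p}}$ and $D_{1,0}=\partial$.

The vector $G=\eta^{\alpha\beta}g_{\alpha,0}\phi_\beta$ equals $\nabla\og$ for a local functional $\og$. By \cite[Section 3.1]{BR1}, we have $\og_{1,1}=(W-2)\og$ and
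\begin{equation}\label{eq:dilaton}
\partial(W-1)g_{v,p+1}=D_{1,1}g_{v,p},\qquad p\geq-1 .
\end{equation}
In particular $D_{1,1}u=\partial(W-1)G$.

\begin{lem}\label{lem:DRfacts}
\begin{enumerate}[label=$\arabic*.$]
\item $G=\nabla F+\frac1{24}\hd(u)\circ u_{xx}+\cdots$, where the omitted terms are quadratic in $u_x$ or have standard degree at least four.
\item $G-\frac12u*u$ is $O(3)$ and depends neither on $u^1$ nor on $u^{1,1}$.
\item $\nabla\og_{v,p}=\frac1{(p+1)!}v*u^{*(p+1)}+O(p+2)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement follows from the formula $\og=\int\bigl(F-\frac1{48}\eta(\hd(u),u_x\circ u_x)+\cdots\bigr)$ of \cite[Lemma 8.1]{BDGR}.

For the second, consider a term of $g_{v,0}$ with $\alpha_n=1$ and $(g,n)\neq(0,2)$. Its integrand is pulled back along the map $\pi$ which forgets the last point. For $g=0$ the integral vanishes. For $g\geq1$ it is divisible by $a_n^2$, because the restriction of $\pi_*\DR_g(a_0,\dots,a_n)$ to curves of compact type is \cite[Lemma 5.1]{BDGR}. Hence $s_n\geq2$.

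For the third, a nonzero term of $g_{v,p}$ has $2g+p\leq3g-2+n$. So its weight $n+2g$ is at least $p+2+g$, and the part of weight $p+2$ is $\frac1{(p+2)!}\eta(v,u^{*(p+2)})$.
\end{proof}

A \textit{tau structure} is a collection $\Omega_{\alpha,p;\beta,q}\in\sA$, $p,q\geq0$, such that
\begin{equation}\label{eq:tau}
\Omega_{\alpha,p;\beta,q}=\Omega_{\beta,q;\alpha,p},\qquad\partial\Omega_{\alpha,p;\beta,q}=D_{\beta,q}\Omega_{\alpha,p;1,0},\qquad\int\Omega_{\alpha,p;1,0}=\og_{\alpha,p-1}.
\end{equation}
The $\Omega_{\alpha,p;1,0}$ are then tau-symmetric Hamiltonian densities. A \textit{free energy} of a solution is a series $\mathfrak{F}(t)$ whose second derivatives are the values of the $\Omega_{\alpha,p;\beta,q}$ on this solution at $x=0$, and $\exp(\varepsilon^{-2}\mathfrak{F})$ is a tau function. The DR hierarchy has a tau structure $\Omega^\DR$ without constant terms, with $\Omega^\DR_{\alpha,p;1,0}=\frac{\delta\og_{\alpha,p}}{\delta u^1}$ \cite{BDGR}. Let $u^\str$ be the solution with initial value $x\phi_1$. The strong DR/DZ equivalence is the following statement.

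\begin{thm}[\cite{BLS,BSS}, see also \cite{BDGR,BS}]\label{thm:DRDZ}
For every CohFT there is $\mathcal{P}\in\sA$ such that $\mathcal{F}$ is a free energy of $u^\str$ for the tau structure
\[
\Omega^\DZ_{\alpha,p;\beta,q}=\Omega^\DR_{\alpha,p;\beta,q}-D_{\alpha,p}D_{\beta,q}\mathcal{P}.
\]
The formula $w^\alpha=\eta^{\alpha\beta}\Omega^\DZ_{\beta,0;1,0}$ defines a Miura-type transformation of the 2nd kind, which takes the DR hierarchy to the DZ hierarchy.
\end{thm}

For a homogeneous CohFT, Buryak, Rossi and Shadrin \cite{BRS} introduced the $\mathrm{End}(H)$-valued differential operator
\begin{equation}\label{eq:K2}
K=\partial L^0\bigl(\tfrac12+\mu\bigr)+\bigl(\tfrac12-\mu\bigr)L^0\partial+(r*)\,\partial+\partial L^1\partial,\qquad(L^k)^\alpha_\beta=\sum_{s\geq k}\binom sk\frac{\partial G^\alpha}{\partial u^{\beta,s}}\partial^{s-k}.
\end{equation}
Here products are compositions of operators. The coefficient of $\partial$ in the dispersionless part of $K$ is $E\,\circ$. Put $P_2=\frac12\int\theta_\alpha K^\alpha_\nu\eta^{\nu\beta}\theta_\beta$.

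\begin{thm}[\cite{BR2}, Theorem 3.4 and Remark 3.5]\label{thm:BR}
If $\Lambda$ is homogeneous and semisimple, then $(P_1,P_2)$ is a bihamiltonian structure and
\begin{equation}\label{eq:recursion}
[P_2,\og_{v,p}]=[P_1,\og_{(p+\frac32+\mu)v,\,p+1}+\og_{r*v,\,p}],\qquad v\in H,\ p\geq-1 .
\end{equation}
\end{thm}
It is also shown in \cite{BR2} that, in the coordinates $w$, this pair is the bihamiltonian structure of the DZ hierarchy.

\section{Reduction of hierarchies and its classification}\label{sec:red}
\subsection{Linearization of reductions}
In this subsection $\Lambda$ is an arbitrary CohFT.

\begin{defn}\label{def:reduction}
A reduction is a constraint $\sI$ such that $D_{1,1}\sI\subset\sI$ and the vector field $\frac{\partial}{\partial u^1}$ is tangent to the dispersionless limit of $\sI$. It is even if it is invariant under $u^{\alpha,s}\mapsto(-1)^su^{\alpha,s}$. A subspace $H'\subset H$ is reducing if $\sI_{H'}$ is a reduction.
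\end{defn}

The operator $\partial(W-1)$ commutes with $\iota^*$ and is injective on series of weight at least two. So a subspace $H'\ni\phi_1$ is reducing if and only if $\iota^*G\in H'\otimes\sA'$, that is, if and only if
\begin{equation}\label{eq:reducing}
\int_{\DR_g(a_0,\dots,a_n)}\lambda_g\,\Lambda_{g,n+1}(v_0,v_1,\dots,v_n)=0\qquad\text{for }v_0\in H'^{\perp},\ v_1,\dots,v_n\in H'
\end{equation}
and all $g,n,a_i$. By \cite[Lemma 3.5]{LZZ}, the fixed subspace of a finite symmetry group is reducing and nondegenerate. For any reducing $H'$, part 1 of Lemma~\ref{lem:DRfacts} gives
\begin{equation}\label{eq:genus01}
\nabla F(u)\in H',\qquad H'\circ H'\subset H',\qquad\hd(u)\in H'\qquad\text{for }u\in H'.
\end{equation}

By part 3 of the same lemma, $D_{v,p}$ raises the weight by at least $p+1$. So for any sequence $c=(c_0,c_1,\dots)$ in $H$, the series $D_c=\sum_pD_{c_p,p}$ and $e^{D_c}$ converge. The automorphism $e^{D_c}$ is a Miura-type transformation of the 2nd kind and commutes with all flows. It acts on solutions by the shift of times $t^{\alpha,p}\mapsto t^{\alpha,p}+\varepsilon c_p^\alpha$. It takes a reduction to a reduction with the same dispersionless limit. For example, for two copies of the KdV hierarchy it can turn the constraint $u_2(x)=u_1(x)$ into $u_2(x)=u_1(x+\varepsilon)$.

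\begin{thm}\label{thm:linear}
Let $\sI$ be a reduction with dispersionless limit $M'$. Then $H'=T_0M'$ is reducing, and $e^{D_c}\sI=\sI_{H'}$ for some $c$. If $\sI$ is even, then $\sI=\sI_{H'}$.
\end{thm}
\begin{proof}
We have $\phi_1\in H'$, and we include it in the basis of $H'$. Let $\varphi$ be as in Lemma~\ref{lem:graph}. The tangency condition says that the part of $\varphi$ of standard degree zero does not depend on $u^1$. Write
\[
Q=(W-1)G=\tfrac12u*u+Q_3+Q_4+\cdots,
\]
where $Q_j$ has weight $j$. Since $\iota_\varphi^*D_{1,1}(u''-\varphi)=0$, we have
\begin{equation}\label{eq:invariance}
\partial\,\iota_\varphi^*Q''=\sum_{s\geq0}\frac{\partial\varphi}{\partial u^{\alpha',s}}\,\partial^{s+1}\iota_\varphi^*Q^{\alpha'} .
\end{equation}
The right-hand side is $O(4)$, so the part of weight three reads $\partial(u'*u')''=0$. Thus $H'$ is a subalgebra, and $H''\cong H/H'$ is an $H'$-module.

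Suppose that $\varphi=\varphi_k+O(k+1)$, where $\varphi_k$ has weight $k\geq2$. We claim that $\varphi_k=0$ if it does not contain the monomial $(u^1)^{k-2}u^{1,1}$. Indeed, the part of weight $k+2$ of \eqref{eq:invariance} is
\[
\mathcal{E}\varphi_k=\partial\,\iota^*Q_{k+1}\qquad\text{in }(H/H')\otimes\sA'.
\]
By Lemma~\ref{lem:DRfacts}, $Q_{k+1}$ depends neither on $u^1$ nor on $u^{1,1}$, so the right-hand side does not depend on $u^{1,1}$. The monomials $(u^1)^{k-1}u^{\alpha'}$ do not occur in $\varphi_k$ by the tangency condition. The claim now follows from Lemma~\ref{lem:key}. If $\sI$ is even, then $\varphi$ has only terms of even standard degree, and induction on $k$ gives $\varphi=0$.

In general, let $\frac{b}{(k-2)!}$, $b\in H''$, be the coefficient of $(u^1)^{k-2}u^{1,1}$ in $\varphi_k$. By Lemma~\ref{lem:DRfacts}, the reduction $e^{D_{b,k-2}}\sI$ contains the components of
\[
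e^{D_{b,k-2}}(u''-\varphi)=u''+\frac{(b*u^{*(k-2)}*u_x)''}{(k-2)!}-\varphi_k+O(k+1).
\]
So the series which Lemma~\ref{lem:graph} attaches to it is
\[
\widetilde\varphi=\varphi_k-\frac{(b*(u')^{*(k-2)}*u'_x)''}{(k-2)!}+O(k+1).
\]
It does not contain $(u^1)^{k-2}u^{1,1}$, hence $\widetilde\varphi=O(k+1)$ by the claim. We put $c_{k-2}=b$, replace $\sI$ by the new reduction, and repeat this for $k=2,3,\dots$. The flows commute, and the $k$-th step changes $u$ only by $O(k)$. In the limit we get $e^{D_c}\sI=\sI_{H'}$.
\end{proof}

Since $e^{D_c}$ commutes with the flows, it remains to study reducing subspaces.

\subsection{Reduction of tau structures and bihamiltonian structures}
Let $H'$ be a reducing subspace on which $\eta$ is nondegenerate. From now on we take $H''=H'^{\perp}$. Put $\og'_{v,p}=\iota^*\og_{v,p}$ and $P_i'=\iota^*P_i$.

\begin{lem}\label{lem:adapted}
For $v\in H'$, the density $g_{v,p}$ is adapted and $D_{v,p}$ preserves $\sI_{H'}$. For $v\in H''$, we have $g_{v,p}\in\sI_{H'}$.
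\end{lem}
\begin{proof}
Let $\of$ be an adapted functional and let $D$ be its flow, $Du=\partial\nabla\of$. Then $Du^{\alpha'}$ is adapted and $Du^{\alpha''}\in\sI_{H'}$. So $D$ does not lower the normal degree, and it maps $\sA'$ to adapted elements. Hence $D$ preserves both $\sI_{H'}$ and the space of adapted elements.

The component of normal degree one of $\og$ is $\int\eta(u'',\iota^*G)=0$. So $\og$ and $\og_{1,1}$ are adapted, and the above applies to $D_{1,1}$. The statements on $g_{v,p}$ are clear for $p=-1$. They follow for all $p$ from \eqref{eq:dilaton}, because $\partial(W-1)$ preserves the normal degree and is injective in weights at least two. Finally, we apply the first paragraph to $\of=\og_{v,p}$ with $v\in H'$.
\end{proof}

\begin{thm}[Reduction of the tau structures]\label{thm:tau}
For an arbitrary CohFT, the following statements hold.
\begin{enumerate}[label=$\arabic*.$]
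\item The flows $D_{\alpha',p}$ induce commuting flows $D'_{\alpha',p}$ on $\sA'$, with Hamiltonian structure $P_1'$ and Hamiltonians $\og'_{\alpha',p}$. They form the reduced DR hierarchy.
\item The collections $\iota^*\Omega^\DR_{\alpha',p;\beta',q}$ and $\iota^*\Omega^\DZ_{\alpha',p;\beta',q}$ are tau structures for these flows, and their difference is $D'_{\alpha',p}D'_{\beta',q}\iota^*\mathcal{P}$.
\item The map $u^{\alpha'}\mapsto\iota^*w^{\alpha'}$ is a Miura-type transformation of the 2nd kind. It takes the reduced DR hierarchy to the reduced DZ hierarchy
\[
\frac{\partial\,\iota^*w^{\alpha'}}{\partial t^{\beta',q}}=\eta^{\alpha'\nu'}\partial\,\iota^*\Omega^\DZ_{\nu',0;\beta',q}.
\]
\item The restriction of $u^\str$ to $t^{\alpha'',\bullet}=0$ takes values in $H'$. The restriction of $\mathcal{F}$ is a free energy of this solution for the tau structure $\iota^*\Omega^\DZ$.
\end{enumerate}
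\end{thm}
\begin{proof}
By Lemma~\ref{lem:adapted}, there are derivations with $D'_{\alpha',p}\iota^*=\iota^*D_{\alpha',p}$. They commute because $\iota^*$ is surjective. They have the stated Hamiltonian form because $\iota^*$ commutes with $\frac{\delta}{\delta u^{\alpha'}}$. Parts 2 and 3 follow by applying $\iota^*$ to \eqref{eq:tau} and to the formulas of Theorem~\ref{thm:DRDZ}.

The Taylor coefficients of $(u^\str)^{\alpha''}$ in the primed times are the values at $u=x\phi_1$ of the elements $D_{\alpha_1',p_1}\cdots D_{\alpha_k',p_k}u^{\alpha''}$ of $\sI_{H'}$. They vanish since $\phi_1\in H'$. So $\Omega^\DZ$ and $\iota^*\Omega^\DZ$ take the same values on the restricted solution, and part 4 follows from Theorem~\ref{thm:DRDZ}.
\end{proof}

For a homogeneous CohFT, define the antisymmetric operator $\mu'$ on $H'$ by $\mu'v=(\mu v)'$. Note that $(r*v)'=r'*v$ for $v\in H'$.

\begin{thm}[Reduction of the bihamiltonian structure]\label{thm:biham}
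Let $\Lambda$ be homogeneous and semisimple. Then $(P_1',P_2')$ is a bihamiltonian structure and
\begin{equation}\label{eq:redrecursion}
[P_2',\og'_{v,p}]=[P_1',\og'_{(p+\frac32+\mu')v,\,p+1}+\og'_{r'*v,\,p}],\qquad v\in H',\ p\geq-1 .
\end{equation}
The operator of $P_2'$ is given by \eqref{eq:K2} with $G,\mu,r$ replaced by $\iota^*G,\mu',r'$.
\end{thm}
\begin{proof}
The functional $P_2$ need not be adapted, since $\mu$ and $r*$ need not preserve $H'$. But $P_1$ is adapted, so Lemma~\ref{lem:schouten} gives $[P_1',P_1']=[P_1',P_2']=0$. For $v\in H'$, each of the two brackets in \eqref{eq:recursion} has an adapted entry. We apply $\iota^*$ and use that $\iota^*\og_{v'',p}=0$ for $v''\in H''$. This gives \eqref{eq:redrecursion}.

Let $\mathcal{H}$ be the linear span of the $\og'_{v,p}$, and let $\of_0\in\mathcal{H}$. By \eqref{eq:redrecursion}, there are $\of_1,\of_2\in\mathcal{H}$ with $[P_2',\of_i]=[P_1',\of_{i+1}]$ for $i=0,1$. By \eqref{eq:jacobi},
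\[
-\tfrac12[[P_2',P_2'],\of_0]=[P_2',[P_1',\of_1]]=-[P_1',[P_2',\of_1]]=-[P_1',[P_1',\of_2]]=0 .
\]
By Lemma~\ref{lem:DRfacts}, the functionals $\og'_{v,p}$ satisfy the assumption of Lemma~\ref{lem:complete}. Hence $[P_2',P_2']=0$.

Finally, $G^{\alpha'}$ is adapted and $G^{\alpha''}\in\sI_{H'}$, so the operators $\iota^*L^k$ are block diagonal. The last statement follows by taking the primed block of \eqref{eq:K2}.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{rmk}
The reduced brackets can be described without the DR coordinates. A functional in $\hF^0$ is adapted if and only if its $P_1$-flow preserves $\sI_{H'}$ and its differential at the origin vanishes on $H''$. By Lemma~\ref{lem:schouten}, the restriction of such functionals intertwines both ambient Poisson brackets with the reduced ones. This description applies equally to the DZ hierarchy.
\end{rmk}

\subsection{Classification of reductions at a semisimple point}
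In this subsection $(H,*)$ is semisimple and $\Lambda=R.\omega$. We say that $R$ preserves a subspace if all its coefficients do.

\begin{lem}\label{lem:trees}
Let $H'$ be a subalgebra which contains $\phi_1$ and $\hd$ and is preserved by $R$, and let $v_1,\dots,v_n\in H'$. Then $\lambda_g\Lambda_{g,n+1}(v_0,v_1,\dots,v_n)=0$ for $v_0\in H''$. Moreover, $\lambda_g\Lambda_{g,n}(v_1,\dots,v_n)$ equals $\lambda_g$ times the sum over stable trees formed from $R|_{H'}$, $\eta|_{H'}$ and $\omega|_{H'}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:subalgebra}, $H=H'\oplus H''$. Being symplectic, $R$ also preserves $H''$. So $T(z)\in H'[[z]]$, and the bivector on an edge is the sum of a term in $H'\otimes H'$ and a term in $H''\otimes H''$. We expand the graph sum accordingly. The class $\lambda_g$ kills all graphs which are not trees. Consider a tree with at most one double primed leg. If it has a double primed leg or edge, then some vertex has exactly one argument in $H''$. This vertex contributes zero by \eqref{eq:tft}, since $H'$ is a subalgebra containing $\hd$.
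\end{proof}

\begin{thm}\label{thm:classification}
For a subspace $H'\ni\phi_1$, the following conditions are equivalent:
\begin{enumerate}[label=$(\alph*)$]
\item $H'$ is reducing;
\item $H'$ is a subalgebra, contains $\hd$, and is preserved by $R$;
\item $\lambda_g\Lambda_{g,n+1}(v_0,v_1,\dots,v_n)=0$ for all $v_0\in H'^{\perp}$ and $v_1,\dots,v_n\in H'$.
\end{enumerate}
\end{thm}

The proof uses two known formulas. The first is the $\lambda_g$ formula \cite{FP},
\begin{equation}\label{eq:lambdag}
\int_{\oM_{g,1}}\lambda_g\psi_1^{2g-2}=\int_{\oM_{g,2}}\lambda_g\psi_1^{2g-1}=b_g,\qquad b_g=\frac{2^{2g-1}-1}{2^{2g-1}}\frac{|B_{2g}|}{(2g)!}>0,\quad g\geq1 .
\end{equation}
The second is that the push-forward of a DR cycle of genus $g\geq2$ along the map which forgets $g$ of its points, of multiplicities $a_{i_1},\dots,a_{i_g}$, is
\begin{equation}\label{eq:pushDR}
g!\,a_{i_1}^2\cdots a_{i_g}^2
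\end{equation}
times the fundamental class \cite[Example 3.7]{BSSZ}. The case where no point remains follows by adding a point of multiplicity zero.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Lemma~\ref{lem:trees} shows that $(b)$ implies $(c)$, and \eqref{eq:reducing} shows that $(c)$ implies $(a)$. Assume $(a)$. By \eqref{eq:genus01}, $H'$ is a subalgebra containing $\hd$, so Lemma~\ref{lem:subalgebra} applies.

Write $R^{-1}=\exp\sum_{j\geq1}A_jz^j$, so that $A_j^*=(-1)^{j+1}A_j$. Suppose that some $A_k$ is not block diagonal with respect to $H'\oplus H''$. Take the least such $k$ and let $A\neq0$ be the off-diagonal part of $A_k$. Replacing every $A_j$ by its block diagonal part, we get a symplectic series $\widetilde R$ which preserves $H'$, and $R^{-1}-\widetilde R^{-1}$ starts with $Az^k$.

Let $v_0\in H''$ and $v_1,\dots,v_n\in H'$. The part of complex degree $k$ of the graph sum is weighted homogeneous of degree $k$ in the coefficients of $R^{-1}$. So, up to the graph with a loop, the classes $R.\omega$ and $\widetilde R.\omega$ differ in this degree by
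\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta={}&\sum_{i=0}^n\psi_i^k\,\omega_{g,n+1}(v_0,\dots,Av_i,\dots,v_n)-\kappa_k\,\omega_{g,n+2}(v_0,\dots,v_n,A\phi_1)\\
&-\sum_{g_1,g_2,I,J}\eta\bigl(\hd^{*g_1}*v_0*v_I,\,A(\hd^{*g_2}*v_J)\bigr)\;\xi_*\sum_{i+j=k-1}\psi_+^i(-\psi_-)^j .
\end{aligned}
\end{equation}
The last sum runs over stable splittings $g_1+g_2=g$, $I\sqcup J=\{1,\dots,n\}$. Here $v_I,v_J$ are the products of the corresponding vectors, $\xi$ is the gluing map, and $\psi_+$ belongs to the component carrying the point $0$. We used that $A^*=(-1)^{k+1}A$. Lemma~\ref{lem:trees} applies to $\widetilde R.\omega$, so \eqref{eq:reducing} gives
\begin{equation}\label{eq:Deltavanish}
\int_{\DR_g(a_0,\dots,a_n)}\lambda_g\Delta=0\qquad\text{whenever }k=g-2+n .
\end{equation}

First take $g=0$, $n=k+2$, $v_1=\dots=v_n=e_a$ and $v_0\in(\phi_1-e_a)*H''$. Every term of \eqref{eq:Delta} other than the one with $\psi_0^k$ contains the product $v_0*e_a=0$. Hence $\eta(Av_0,e_a)=0$, and so $\eta(v_0,Ae_a)=0$. As $Ae_a\in H''$, this means that $Ae_a\in e_a*H''$. Putting $\zeta=A\phi_1=\sum_aAe_a\in H''$, we obtain
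\[
Av=\zeta*v\qquad\text{for all }v\in H'.
\]

For $g\geq2$ and $n=0$, formula \eqref{eq:Delta} now becomes $\Delta=-\eta(v_0,\hd^{*g}*\zeta)\,\Theta$, where
\[
\Theta=\kappa_k+(-\psi_0)^k+\sum_{\substack{g_1+g_2=g\\g_1,g_2\geq1}}\xi_*\sum_{i+j=k-1}\psi_+^i(-\psi_-)^j\in H^{2k}(\oM_{g,1}).
\]
For $v_1=\dots=v_n=\phi_1$, the class $\lambda_g\Delta$ is pulled back from $\oM_{g,1}$ by the flat identity axiom. We show that $\int_{\DR_g(a_0,\dots,a_n)}\lambda_g\pi_n^*\Theta\neq0$ for a suitable pair $(g,n)$ with $k=g-2+n$, provided that all $a_i$ are nonzero.

If $k=2g-2$ is even, take $n=g$. By \eqref{eq:pushDR} and \eqref{eq:lambdag}, the integral is $g!\,a_1^2\cdots a_g^2$ times
\[
\int_{\oM_{g,1}}\lambda_g\Theta=2b_g+\sum_{\substack{g_1+g_2=g\\g_1,g_2\geq1}}b_{g_1}b_{g_2}>0 .
\]
Here the only boundary terms that contribute have $(i,j)=(2g_1-1,2g_2-2)$.

If $k=2g-3$ is odd, take $n=g-1$. By Mumford's formula for the Chern character of the Hodge bundle \cite{Mum}, $\lambda_g\Theta=\frac{(k+1)!}{B_{k+1}}\lambda_g\mathrm{ch}_k$, which is pulled back from $\oM_g$. By \eqref{eq:pushDR} and Mumford's formula on $\oM_g$, the integral is $g!\,a_0^2\cdots a_{g-1}^2$ times
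\[
\int_{\oM_g}\lambda_g\Bigl(\kappa_k+\frac12\sum_{\substack{g_1+g_2=g\\g_1,g_2\geq1}}\xi_*\sum_{i+j=k-1}\psi_+^i(-\psi_-)^j\Bigr)=b_g+\frac12\sum_{\substack{g_1+g_2=g\\g_1,g_2\geq1}}b_{g_1}b_{g_2}>0 .
\]
Here the contributing terms have $(i,j)=(2g_1-2,2g_2-2)$.

In both cases \eqref{eq:Deltavanish} gives $\eta(v_0,\hd^{*g}*\zeta)=0$ for all $v_0\in H''$. Since $\hd^{*g}*\zeta\in H''$ and $\hd$ is invertible, $\zeta=0$. So $A$ vanishes on $H'$. As $A$ is off-diagonal and $A^*=\pm A$, we get $A=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Only the last statement remains. Let $H'$ be a graded subalgebra containing $\phi_1$, $r$ and $\hd$. The orthogonal reflection $\sigma$ in $H'$ commutes with $\mu$ and $r*$. So $\sigma R\sigma$ solves \eqref{eq:Rrec}, and $\sigma R\sigma=R$ by Lemma~\ref{lem:unique}.
\end{proof}

\begin{rmk}\label{rmk:shift}
Suppose that the shifts of a CohFT converge on a convex neighborhood of the origin, and let $s\in H'$ lie in it. The vector $G$ of $\Lambda^s$ is $G(u+s)$ with the terms of weight at most one removed. By analytic continuation, $H'$ is reducing for $\Lambda$ if and only if it is reducing for $\Lambda^s$. So Theorems~\ref{thm:B} and~\ref{thm:C} can be used at any such semisimple point of $H'$.
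\end{rmk}

\subsection{Central invariants and the converse theorem}
Let $\Lambda$ be homogeneous and semisimple at the origin, and let $H'$ be reducing. By \eqref{eq:genus01}, $F'=F|_{H'}$ is the potential of a Frobenius manifold whose product is the restriction of $\circ$. Since $\nabla F$ is tangent to $H'$, the orthogonal projection $E'=(1-\frac d2-\mu')u+r'$ of $E$ satisfies $E'F'=(EF)|_{H'}$. So it is an Euler vector field for $F'$. We extend the $e_a$ to idempotent vector fields, and $\eta_a=\eta(e_a,e_a)$ to functions. The canonical coordinates $\widehat u^a$ are defined by $E'=\sum_a\widehat u^ae_a$ and satisfy $e_a=\frac{\partial}{\partial\widehat u^a}$ \cite{Dub}.

\begin{thm}\label{thm:central}
\begin{enumerate}[label=$\arabic*.$]
\item The leading term of $(P_1',P_2')$ is the bihamiltonian structure of the Frobenius manifold $(F',E')$, and its central invariants are $c_a=\frac{m_a}{24}$.
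\item The reduced DR hierarchy, with its bihamiltonian structure and the tau structure $\iota^*\Omega^\DR$, depends only on $(F',E')$ and the numbers $m_a$.
\item If all $m_a$ are equal to $m$, it is the DR hierarchy of the Givental CohFT of $(F',E')$ with $\varepsilon^2$ replaced by $m\varepsilon^2$.
\end{enumerate}
\end{thm}
\begin{proof}
For $v,w\in H'$ we have $\eta(v,E\circ w)=\eta(v,E'\circ w)$. So the metrics of $P_1'$ and $P_2'$ are $\eta|_{H'}$ and the intersection form of $(F',E')$, and they determine the leading terms.

The operator of $P_1'$ has no dispersive terms, and that of $P_2'$ has no terms linear in $\varepsilon$. In this situation the definition of the central invariants \cite{DLZ1} reduces to
\[
c_a=\frac{B(d\widehat u^a,d\widehat u^a)}{3\,\eta^{-1}(d\widehat u^a,d\widehat u^a)^2},
\]
where the tensor $B$ is the coefficient of $\varepsilon^2\partial^3$ in the second operator. By \eqref{eq:K2} and Lemma~\ref{lem:DRfacts}, the coefficient of $\varepsilon^2\partial^3$ in $K$ is
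\[
\tfrac1{24}\bigl(3C+[C,\mu]\bigr),\qquad C=\hd(u)\,\circ .
\]
Since $\hd(u)\in H'$, the vector $e_a$ is an eigenvector of the symmetric operator $C$. So $\eta(e_a,[C,\mu]e_a)=0$. We have $d\widehat u^a=\eta_a^{-1}\eta(e_a,-)$ and $\eta^{-1}(d\widehat u^a,d\widehat u^a)=\eta_a^{-1}$. Therefore
\[
c_a=\tfrac1{24}\,\eta(e_a,Ce_a)=\tfrac1{24}\,\eta(\hd(u),e_a)=\tfrac1{24}\tr(e_a\,\circ).
\]
The trace of the projection $e_a\,\circ$ on $H$ is its rank $m_a$. This proves part 1.

By Theorem~\ref{thm:classification}, $R$ is block diagonal. Its block $R'=R|_{H'}$ solves \eqref{eq:Rrec} for $\mu',r'$. By Lemma~\ref{lem:unique} it is determined by $(F',E')$, that is, it is Givental's $R$-matrix of this Frobenius manifold. By \eqref{eq:tft} and \eqref{eq:handle}, $\omega|_{H'}$ is determined by the Frobenius algebra $H'$ and the $m_a$. Part 2 now follows from Lemma~\ref{lem:trees} and the last statement of Theorem~\ref{thm:biham}.

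Let $\omega'$ be given by \eqref{eq:tft} for the Frobenius algebra $H'$, whose own handle element is $\sum_a\eta_a^{-1}e_a$. If all $m_a=m$, then $\omega_{g,n}|_{H'}=m^g\omega'_{g,n}$. So $\lambda_g\Lambda_{g,n}|_{H'}=m^g\lambda_g(R'.\omega')_{g,n}$, which gives part 3.
\end{proof}

A finite symmetry group permutes the primitive idempotents of $H$, and the primitive idempotents of its fixed subspace are the sums over the orbits. So the first part of Theorem~\ref{thm:C} is proved. The second part is the following theorem.

\begin{thm}\label{thm:converse}
Let $(F',E')$ be a semisimple germ of a Frobenius manifold on a space $H'$ of dimension $n$, with diagonalizable grading operator $\mu'$. Let $m_1,\dots,m_n$ be positive integers. There is a homogeneous CohFT of rank $m_1+\dots+m_n$, semisimple at the origin, with a cyclic symmetry group whose reduction has Frobenius manifold $(F',E')$ and central invariants $\frac{m_a}{24}$.
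\end{thm}
\begin{proof}
Let $R'.\omega'$ be the homogeneous CohFT of $(F',E')$, and put $r=E'(0)$. Let $H$ be the semisimple Frobenius algebra with primitive idempotents $e_{a,i}$, $1\leq i\leq m_a$, and with $\eta(e_{a,i},e_{a,i})=\eta_a/m_a$. The map $e_a\mapsto\sum_ie_{a,i}$ embeds $H'$ isometrically as a subalgebra containing the unit. The handle element of $H$ is $\sum_a\frac{m_a}{\eta_a}e_a$, so it lies in $H'$. With respect to $H=H'\oplus H''$, put
\[
R=R'\oplus\Id,\qquad\mu=\mu'\oplus0 .
\]
The series $R$ is symplectic, the operator $r*$ is block diagonal, and \eqref{eq:Rrec} holds on both blocks. By Theorem~\ref{thm:GT}, $\Lambda=R.\omega$ is homogeneous.

Let $\gamma$ permute $e_{a,1},\dots,e_{a,m_a}$ cyclically for every $a$. It preserves $\omega$, its fixed subspace is $H'$, and it preserves $H''$. So it commutes with $R$ and $\mu$, and it is a symmetry of $\Lambda$. By Lemma~\ref{lem:trees} in genus zero, $F|_{H'}=F'$. The central invariants are given by Theorem~\ref{thm:central}.
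\end{proof}

\begin{cor}
Let $(F',E')$ be as in Theorem~\ref{thm:converse}, with distinct nonzero canonical coordinates. A deformation of its bihamiltonian structure is equivalent, under a Miura-type transformation of the 2nd kind, to a reduction of the DZ bihamiltonian structure of a homogeneous semisimple CohFT if and only if all its central invariants lie in $\frac1{24}\mathbb{Z}_{>0}$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:subalgebra}, the ambient CohFT must be semisimple at the origin. So the condition is necessary by Theorem~\ref{thm:central}. It is sufficient by Theorem~\ref{thm:converse}, since two deformations with the same central invariants are equivalent \cite[Corollary 1.11]{DLZ1}.
\end{proof}

\section{Examples}\label{sec:example}
We first find all reductions of the ADE theories. We then return to the examples of \cite{LZZ}, and finally we give a reduction that comes from no symmetry.

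\subsection{Reductions of the ADE theories}
Let $\Lambda$ be the homogeneous CohFT whose Frobenius manifold is the orbit space of an irreducible Weyl group of type ADE with Coxeter number $h$. Its DZ hierarchy is the Drinfeld-Sokolov hierarchy of the same type (see \cite{LRZ}). The potential $F$ is a polynomial, $r=0$, and the graded piece of top degree $d=\frac{h-2}h$ is spanned by one vector $\phi_N$.

Let $\mathsf{A}$ be the adjacency matrix of the Dynkin diagram, $\varpi$ its positive eigenvector, and $\epsilon$ a function on the vertices with values $\pm1$ which changes sign along every edge. We use the following description of the algebra at the point $s=\phi_N$, from \cite{DFLZ} and \cite[formula (2.4)]{Zub}. There is an isomorphism of $(H,\circ_s)$ onto the algebra of functions on the vertices, which maps the graded piece of degree $\frac{j-1}h$ onto
\[
\varpi^{-1}\ker\bigl(\mathsf{A}-2\cos\tfrac{\pi j}h\bigr).
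\]
Under it, $\phi_N$ is proportional to $\epsilon$. The linear form $\eta(-,\phi_1)$ kills all other graded pieces, so it is proportional to $f\mapsto\sum_x\epsilon_x\varpi_x^2f_x$. Hence $\hd(s)$ is proportional to $\epsilon\varpi^{-2}$.

\begin{thm}\label{thm:ADE}
The reducing subspaces of an ADE theory are exactly the fixed subspaces of the groups of diagram automorphisms that preserve $\epsilon$. So its proper reductions are, up to shifts of times, the foldings of $A_{2n-1}$, $D_n$ and $E_6$. In particular, the Frobenius submanifolds $H_3\subset D_6$, $H_4\subset E_8$ and $I_2(k)\subset A_{k-1}$, $k\geq5$, are not dispersionless limits of reductions.
\end{thm}
\begin{proof}
A reducing subspace $H'$ contains $\hd$, which is a nonzero multiple of $\phi_N$. So $s\in H'$, and by \eqref{eq:genus01}, $H'$ is a subalgebra for $\circ_s$ containing $\hd(s)$. It therefore consists of the functions which are constant on the blocks of some partition of the vertices. Both $\epsilon$ and $\varpi$ are among these functions.

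In particular there are only finitely many reducing subspaces. Since $r=0$, applying the isometry $e^{t\mu}$ to all arguments multiplies each integral in \eqref{eq:reducing} by a nonzero constant. So the connected group $\{e^{t\mu}\}$ permutes the reducing subspaces, and it fixes each of them. Thus $H'$ is graded, which means that $\mathsf{A}$ preserves $\varpi H'=H'$.

It follows that the number of neighbors which a vertex has in a given block depends only on the block of this vertex. The diagram is a tree, and the tree rooted at a vertex can be rebuilt level by level from these numbers and the block of the root. So any two vertices in one block are related by a diagram automorphism. For $D_n$, $E_7$ and $E_8$ this already shows that the partition is a partition into orbits. For $A_n$ and $E_6$, suppose that $\{x,x^*\}$ is a block of two vertices. A neighbor of $x$ which forms a block by itself is also adjacent to $x^*$, so it is the central vertex. Hence all symmetric pairs are blocks, and we again have a partition into orbits.

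Conversely, a diagram automorphism preserving $\epsilon$ preserves $\circ_s$, $\eta$, the gradation and $s$. By \cite[Lemma 3.6]{LZZ}, a consequence of the uniqueness in Theorem~\ref{thm:GT}, it is a symmetry of $\Lambda$. So the fixed subspaces are reducing.
\end{proof}

By \cite{LRZ}, the foldings give the Drinfeld-Sokolov hierarchies of BCFG types. Counting orbits of vertices, we get the central invariants
\[
\begin{array}{ll}
D_{n+1}\to B_n\colon\ \{\frac1{24},\dots,\frac1{24},\frac1{12}\},\qquad&A_{2n-1}\to C_n\colon\ \{\frac1{12},\dots,\frac1{12},\frac1{24}\},\\[4pt]
E_6\to F_4\colon\ \{\frac1{24},\frac1{24},\frac1{12},\frac1{12}\},&D_4\to G_2\colon\ \{\frac18,\frac1{24}\},
\end{array}
\]
in agreement with \cite{DLZ2}.

\subsection{Reductions of the Gromov-Witten theory of $\mathbb{P}^1_{2,2,2,2}$}
Here $\dim H=6$, and the four twisted sectors give vectors $\phi_2,\dots,\phi_5$. Two actions are considered in \cite[Section 5.2]{LZZ}. Both have a fixed subspace of dimension three with a generically semisimple Frobenius structure. By Lemma~\ref{lem:subalgebra}, the ambient algebra is semisimple at a generic fixed point. So $H$ is a permutation representation with three orbits.

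The group $\mathfrak{S}_4$ permutes the twisted sectors. The complement of its fixed subspace is irreducible, so only one orbit is nontrivial. The orbits have sizes $4,1,1$, and the central invariants are $\{\frac16,\frac1{24},\frac1{24}\}$.

The group $\mathbb{Z}_2\times\mathbb{Z}_2$ is generated by the transposition of $\phi_2,\phi_3$ and the change of the signs of $\phi_4,\phi_5$. The character which is $-1$ on both generators does not occur in $H$, so there is no free orbit. The orbits have sizes $2,2,2$, and the central invariants are $\{\frac1{12},\frac1{12},\frac1{12}\}$. By Theorem~\ref{thm:central}, the reduced DR hierarchy at such a point is equal to the DR hierarchy of the reduced Frobenius manifold with $\varepsilon^2$ replaced by $2\varepsilon^2$.

\subsection{A reduction without symmetry}
Let $H=\bC^5$ with the componentwise product and $\eta(v,w)=\sum_iv_iw_i$, so that $\hd=\phi_1=(1,1,1,1,1)$. Put $d=0$ and
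\[
r=(0,0,1,1,1),\quad a=(1,-1,0,0,0),\quad b=(0,0,1,2,-3),\quad\mu v=\eta(b,v)\,a-\eta(a,v)\,b .
\]
The operator $\mu$ is antisymmetric and diagonalizable, and $\mu\phi_1=0$. The plane $\Pi$ spanned by $a,b$ is preserved by $\mu$ and $r*$, and $r*$ has distinct eigenvalues on it. So \eqref{eq:Rrec} has a symplectic solution on $\Pi$ \cite{Giv}, which we extend by the identity on $\Pi^\perp$. In the orthonormal basis $a/\sqrt2$, $b/\sqrt{14}$ of $\Pi$ we have
\[
R_1=\begin{pmatrix}-28&\sqrt{28}\\\sqrt{28}&28\end{pmatrix}.
\]
The CohFT $\Lambda=R.\omega$ is homogeneous. By Theorem~\ref{thm:B}, the span $H'$ of $\phi_1$ and $r$ is reducing. Its central invariants are $\{\frac1{12},\frac18\}$.

This CohFT has no nontrivial symmetry. Indeed, a symmetry is a permutation of the coordinates which fixes $r$ and commutes with $\mu$. It preserves the line $\Pi\cap(r*H)=\bC b$, so it fixes the last three coordinates. It then fixes $\mu b=14a$, so it is the identity.

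Since $R_1$ is symmetric and $R_1\phi_1=0$, only the graph with a loop contributes to the correlator
\[
\langle\tau_0(b)\rangle_1=\tfrac12\tr\bigl((b*)R_1\bigr)=\eta(b,b*b)=-18 .
\]
But $b\in H''$. So the factor $\lambda_g$ cannot be removed from condition $(c)$ of Theorem~\ref{thm:classification}. The contribution of $H''$ to the gluing axiom on $\oM_{1,1}\times\oM_{1,1}$ has integral $\sum_v\langle\tau_0(v)\rangle_1^2>0$, where $v$ runs over a real orthonormal basis of $H''$. Hence $\Lambda|_{H'}$ is not a partial CohFT.

By the string and dilaton equations, the coefficient of $\varepsilon^2t^{1,2}$ in the value of $\eta(b,w)$ on $u^\str$ is
\[
\langle\tau_0(\phi_1)\tau_0(b)\tau_2(\phi_1)\rangle_1=\langle\tau_0(b)\rangle_1\neq0 .
\]
So $\eta(b,w)\notin\sI_{H'}$, and in the DZ coordinates the constraint has dispersive corrections. Nevertheless, by Theorem~\ref{thm:A}, the restriction of the partition function to $H'$ is a tau function of a bihamiltonian hierarchy with two components.

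\end{document}
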